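# Surjective reparameterisation and Gamboa's problem on regular and polynomial images

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1990 Gamboa asked which semialgebraic sets are regular or polynomial images of Euclidean spaces. We solve the regular problem for all sets with nonempty interior, and more generally for sets with rational Zariski closure: the only obstruction is connectedness by analytic paths. The same condition characterises the full-dimensional polynomial images of closed balls, which solves a problem of Fernando and Ueno. We also solve the polynomial problem for convex sets, for complements of star-shaped sets, and for smooth domains transverse to infinity. The proofs adapt the reparameterisation method of Draisma and Frenk from tropical geometry.

## 1. Introduction

A rational map is *regular* if it is defined at every real point of its source. A *regular image* is a set $f(\mathbb R^m)$ with $f$ regular and $m$ arbitrary. *Polynomial images* are defined likewise. A set $S\subset\mathbb R^n$ is *connected by analytic paths* if any two of its points are joined by an analytic path $[0,1]\to S$. Regular images of Euclidean spaces and of balls have this property, since segments map to analytic paths.

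Gamboa's problem [F2, Problem 1.1] asks for a characterisation of regular and polynomial images. Fernando and Ueno [FU3] posed the analogous problem for polynomial images of closed balls, following a question of Kubjas, Parrilo and Sturmfels.

### Previous results

To my knowledge, the best results were the following.

* Fernando solved both problems in dimension one [F1, F3].
* Fernando, Gamboa and Ueno settled the case of convex polyhedra, their interiors and their complements [FGU1, FGU2, FU2].
* Fernando and Ueno [FU3] proved that a finite union of compact convex $n$-dimensional polyhedra is a polynomial image of the $n$-ball if and only if it is connected by analytic paths. With one more variable, they also treated unions of certain sets already known to be such images.
* For the much larger class of Nash maps, connectedness by analytic paths characterises the images of $\mathbb R^m$ (Fernando [F2]) and the compact sets that are images of balls (Carbone–Fernando [CF]).
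* For a nonconstant polynomial map with image $S$, the set $S_\infty=\overline S\cap H_\infty\subset\mathbb{RP}^n$ of points at infinity is nonempty and connected [FU1, Theorem 1.1].

### New results

**Theorem A.** *Let $S\subset\mathbb R^n$ be a semialgebraic set of dimension $d\ge1$ whose Zariski closure is rational over $\mathbb R$. (This is automatic if $S$ has nonempty interior.) The following are equivalent:*

1. *$S$ is a regular image;*
2. *$S$ is connected by analytic paths;*
3. *$S$ is a regular image of $\mathbb R^{d+1}$.*

*For compact $S$, one can replace $d+1$ by $d$. In general $d+1$ is optimal, for every $d$.*

**Theorem B.** *A compact semialgebraic set $S\subset\mathbb R^n$ with nonempty interior is a polynomial image of some closed ball if and only if it is connected by analytic paths. In that case it is a polynomial image of the closed $n$-ball.*

**Theorem C.** *Let $S\subset\mathbb R^n$ be nonempty and semialgebraic.*

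**(a)** *If $S$ is convex, it is a polynomial image if and only if every linear form bounded on $S$ is constant on $S$.*

**(b)** *If $S$ has nonempty interior and $tS\subset S$ for all $t\ge1$, it is a polynomial image if and only if it is connected by analytic paths.*

**(c)** *Let $n\ge2$. Let $N\subset\mathbb{RP}^n$ be a compact semialgebraic smooth $n$-dimensional submanifold with boundary transverse to $H_\infty$. Suppose $(\operatorname{Int}N)\cap\mathbb R^n\subset S\subset N$. Then $S$ is a polynomial image if and only if $S$ is connected and $S_\infty=N\cap H_\infty$ is nonempty and connected.*

*In each case $n+2$ variables suffice.*

Part (b) covers cones and, after translation, complements of convex or star-shaped sets. Part (c) covers $\{h>0\}$ and $\{h\ge0\}$ for a generic polynomial $h$ of even degree.

We also prove that images of continuous rational maps are regular images (Corollary 9). We do not settle the regular problem for non-rational Zariski closures, or the polynomial problem for arbitrary behaviour at infinity.

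### Method

Draisma and Frenk [DF] enlarge the tropical image of a dominant map by precomposing it with other rational maps. They construct very local reparameterisations by truncating series. Their Combination Lemma then merges finitely many of these in homogeneous coordinates, making each contribution negligible where another one is used.

We follow this plan over $\mathbb R$. The local reparameterisations are rational folds, and "negligible" means small compared with the distance to a boundary divisor. Reducing to orthants and threading local pieces along a path are ideas from [F2, FU3, CF].

We use standard facts from [BCR]. In particular, a semialgebraic function on a closed semialgebraic set that is bounded on compact sets is bounded by a polynomial.

## 2. A combination lemma

In Sections 2–4, $S$ is as in Theorem A and is connected by analytic paths.

### A normal crossings model

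Let $X\subset\mathbb P^n$ be the projective Zariski closure of $S$. Hironaka's theorems give, over $\mathbb R$, a composition $\sigma:Y\to\mathbb P^d$ of blow-ups with smooth centres, a birational morphism $\pi:Y\to X$, and a hypersurface $\Delta\subset\mathbb P^d$ containing a real hyperplane, such that:

* $D=\sigma^{-1}(\Delta)$ has simple normal crossings;
* $\sigma$ and $\pi$ are open immersions on $Y\setminus D$;
* $D$ contains $\pi^{-1}(H_\infty)$ and the preimages of the zero sets of the polynomials in a fixed description of $S$, except those vanishing identically on $X$.

If $d=n$, we take $\pi=\sigma$.

Embed $M=Y(\mathbb R)$ as a compact algebraic subset of some $\mathbb R^L$, and write $D$ also for $D(\mathbb R)$. Give $M$ its Riemannian distance and put
$$\delta(y)=\operatorname{dist}(y,D),\qquad \Omega=\pi^{-1}(S)\setminus D,\qquad T=\pi^{-1}(S)\cap\overline\Omega ,$$
with preimages taken in $M$.

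Over a standard affine chart $\{x_i\ne0\}$ of $\mathbb P^d$, the map $\sigma$ is represented by a regular map $\lambda$ to $\mathbb R^{d+1}$ whose $i$-th coordinate is $1$. We call $\lambda$ and $-\lambda$ *lifts*.

Each $y\in M$ has local parameters $z_1,\dots,z_d$ with $D=\{z_1\cdots z_k=0\}$ near $y$, where $k\ge0$. A *standard neighbourhood* is a small cube in these coordinates, inside the domain of a lift. The signs $+,-,0$ of $z_1,\dots,z_k$ divide it into *cells*. The open cells are called *orthants*.

Each relevant polynomial pulls back to a unit times a monomial in $z_1,\dots,z_k$. Hence $\Omega$ and $T$ are locally unions of cells. In particular, $\Omega$ is a union of components of $M\setminus D$, and each cell in $T$ is a face of an orthant in $\Omega$.

**Lemma 1.** *We have $\pi(T)=S$, and any two points of $\Omega$ are joined by an analytic path in $T$.*

*Proof.* Since $\dim S=d$, the set $\Omega$ is nonempty. An analytic path in $S$ starting in $\pi(\Omega)$ meets the algebraic set $X\setminus\pi(Y\setminus D)$ at only finitely many times. At all other times it lifts to $\Omega$. The lift has meromorphic coordinates, so it extends analytically because $Y$ is projective. The extension lies in $T$. Both claims follow. ∎

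### Perturbations

Let $F,G$ be continuous maps from the same space to $M$, and let $0<\varepsilon<1$. Call $F$ an *$\varepsilon$-perturbation* of $G$ if
$$\operatorname{dist}(F(x),G(x))\le\varepsilon\,\delta(G(x))\quad\text{for all }x.$$
Then $F=G$ on $G^{-1}(D)$. Elsewhere $F(x)$ and $G(x)$ lie in the same component of $M\setminus D$. An $\varepsilon$-perturbation of an $\varepsilon$-perturbation is a $3\varepsilon$-perturbation.

For an orthant $Q$ in a standard neighbourhood and small $r>0$, put
$$Q_r=\{p\in\overline Q:\ |z_i(p)|\le r\text{ for all }i\}.$$

**Lemma 2.** *If $\varepsilon$ is small, the image of every $\varepsilon$-perturbation $P$ of the inclusion $Q_r\to M$ contains $Q_{r/2}$.*

*Proof.* Assume $Q=\{z_1,\dots,z_k>0\}$ and let $p\in Q_{r/2}$. For small $\varepsilon$ we have $|z_i\circ P-z_i|<r/2$. So $z_i\circ P-z_i(p)$ is positive on the face $z_i=r$. For $i>k$ it is negative on the face $z_i=-r$. For $i\le k$ it is nonpositive on the face $z_i=0$, which $P$ fixes. The Poincaré–Miranda theorem gives a common zero of these $d$ functions. ∎

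Write $\sigma^{-1}$ in homogeneous coordinates as $\psi=A/H$. Here $A:\mathbb R^{d+1}\to\mathbb R^L$ is polynomial, and $H$ is a polynomial whose real zero set is exactly the cone over $\Delta(\mathbb R)$.

**Lemma 3.** *Let $\lambda$ be a lift, $\eta=H\circ\lambda$, and $K$ a compact subset of the domain of $\lambda$. There is a rational map $\Theta(y,e)$ to $M$, regular for $y\in K$ and small $e\in\mathbb R^{d+1}$, such that*
$$\sigma\Theta(y,e)=[\lambda(y)+\eta(y)^2e],\qquad \operatorname{dist}(\Theta(y,e),y)\le \mathrm{const}\cdot|e|\,\delta(y).$$

*Proof.* Expanding the polynomials gives
$$H(\lambda+\eta^2e)=\eta+\eta^2a,\qquad A(\lambda+\eta^2e)=\eta y+\eta^2b,$$
where $a,b$ are regular in $(y,e)$ and vanish at $e=0$. Put $\Theta=(y+\eta b)/(1+\eta a)$. This equals $\psi(\lambda+\eta^2e)$ on the dense set $\eta\neq0$. By continuity it takes values in $M$ and satisfies the identity. The estimate follows because $\eta$ is smooth and vanishes on $D$, so $|\eta|\le\mathrm{const}\cdot\delta$ on $K$. ∎

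Let $\Sigma=\mathbb R^{d+1}\cup\{\infty\}$ be the $(d+1)$-sphere, via stereographic projection. Regard $\mathbb R^d=\mathbb R^d\times\{0\}$ as a subset of $\Sigma$.

The next lemma is our counterpart of the Combination Lemma of [DF]. It is related to Banecki's relative Stone–Weierstrass theorem [Ba], but it also controls the error near $D$.

**Lemma 4 (combination).** *Let $F_1,\dots,F_l:\Sigma\to M$ be regular maps, each with image in the domain of a lift. Suppose the sets $Z_j=F_j^{-1}(D)$ are pairwise disjoint proper subsets of $\Sigma$. Let $G:\Sigma\to M$ be continuous, with $G^{-1}(D)=\bigcup Z_j$ and $G=F_j$ on a connected open neighbourhood of $Z_j$. Then $G$ has a regular $\varepsilon$-perturbation for every $\varepsilon$.*

*Proof.* As $\Sigma$ is simply connected, $\sigma G$ is represented by a continuous map $\tilde G:\Sigma\to\mathbb R^{d+1}\setminus\{0\}$. Put $\tilde F_j=\lambda_j\circ F_j$, choosing the sign of the lift $\lambda_j$ so that $\tilde G$ is a positive multiple of $\tilde F_j$ near $Z_j$. After multiplying $\tilde G$ by a positive continuous function, we have $\tilde G=\tilde F_j$ on disjoint compact neighbourhoods $V_j$ of the $Z_j$.

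The regular function $\eta_j=H\circ\tilde F_j$ has zero set $Z_j$. For $i\ne j$, the function $\eta_i^2+\eta_j^2$ is a unit in the ring of regular functions on $\Sigma$. The Chinese remainder theorem therefore gives a regular map $\Phi$ with $\Phi\equiv\tilde F_j \pmod{\eta_j^2}$ for all $j$.

Put $g=\prod\eta_j^2$. Then $(\tilde G-\Phi)/g$ extends continuously to $\Sigma$. Approximate it uniformly by a polynomial map $P$ on the sphere, and put $\tilde F=\Phi+gP$. Then $\tilde F$ is uniformly close to $\tilde G$. Moreover $\tilde F=\tilde F_j+\eta_j^2e_j$, with $e_j$ regular and uniformly small on $V_j$.

Consider the rational map $F=\psi\circ\tilde F$. On $V_j$ it equals $\Theta(F_j,e_j)$, so by Lemma 3 it is a regular $\varepsilon$-perturbation of $G$ there. The same holds outside the $V_j$, because $|H\circ\tilde G|$ and $\delta\circ G$ are bounded away from zero there. ∎

## 3. Local reparameterisations

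**Lemma 5** ([Gr], [BHSV]). *For every $y\in M$ there is an isomorphism $\chi$ from a Zariski neighbourhood of $0\in\mathbb A^d$ to one of $y$, defined over $\mathbb R$, with $\chi(0)=y$.*

*Proof.* By induction it suffices to treat the blow-up of an open subset of $\mathbb A^d$ along a smooth centre $C\ni0$ of codimension $c\ge2$. The point $y$ is then a normal direction $v$ at $0$. Choose generic real linear coordinates $(x',x'')\in\mathbb A^{c-1}\times\mathbb A^{d-c+1}$. Zariski-locally at $0$, the projection to $x''$ maps $C$ isomorphically onto a hypersurface $\{g=0\}$, and $dg(v)\ne0$. So $C=\{x'=\rho(x''),\ g(x'')=0\}$ locally. The map $(u,x'')\mapsto(\rho(x'')+u\,g(x''),x'')$ is a chart of the blow-up containing $y$. ∎

The next lemma covers one chosen face of an orthant. The other proper faces are met only along an algebraic set, which we will remove later.

**Lemma 6 (bricks).** *Let $Q$ be an orthant in a standard neighbourhood $U$ of $y$, and let $Q'\subset\overline Q$ be a cell, possibly $Q$ itself. There are a regular map $B:\Sigma\to U\cap\overline Q$, an algebraic set $W\subset\mathbb R^d$ and $r>0$ such that:*

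1. *$B(\infty)\in Q$ and $W\subset B^{-1}(D)\subset\mathbb R^d$;*
2. *$B(\Sigma\setminus W)\subset Q\cup Q'$;*
3. *if $Q'\ne Q$, then $B(\mathbb R^d\setminus W)\supset Q'\cap Q_r$;*
4. *if $Q'=Q$, there is a continuous map $s:Q_r\to\mathbb R^d$ with $B\circ s=\mathrm{id}$.*

*Proof.* Assume $Q=\{z_1,\dots,z_k>0\}$. Let $I\subset\{1,\dots,k\}$ index the coordinates vanishing on $Q'$. Put $h_i=z_i\circ\chi$.

*Folding.* Choose $v\in\mathbb R^d$ with $dh_1(v)=1$ and $dh_j(v)=0$ for $j>1$, at the origin. For a constant $a$, put
$$\varphi_1(x)=x+\frac{a\,h_1(x)^2-h_1(x)}{\partial_vh_1(x)}\,v .$$
Taylor's formula $h_1(x+sv)=h_1+s\,\partial_vh_1+s^2R(x,s)$ gives $h_1\circ\varphi_1=e\,h_1^2$. Here $e$ is regular at $0$, and $e(0)=a+R(0,0)$ is positive for large $a$.

The functions $h_1,\ h_2\circ\varphi_1,\dots,h_d\circ\varphi_1$ have the same differentials at $0$ as $h_1,\dots,h_d$. So they are again local parameters, and we can repeat the construction for the second of them, and so on. After $k$ steps we obtain a regular germ $\varphi$ fixing $0$, and local parameters $u_1,\dots,u_d$, with
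$$h_i\circ\varphi=e_iu_i^2,\quad e_i(0)>0\quad(i\le k),\qquad h_i\circ\varphi=u_i\quad(i>k).$$
In the analytic coordinates $u_i\sqrt{e_i}$ $(i\le k)$ and $u_i$ $(i>k)$, the map $\chi\circ\varphi$ squares the first $k$ coordinates. Taking square roots gives a continuous section $s_0$ of $\chi\circ\varphi$ over $Q_r$ for small $r$, with $s_0(y)=0$.

*Selecting the face.* Choose $\nu\in\mathbb R^d$ with $dh_i(\nu)=1$ at $0$ for all $i$. Put
$$\mu(x,t)=t^2+\sum_{i\in I}u_i(x)^2,\qquad \Phi(x,t)=\chi\big(\varphi(x)+\mu(x,t)\nu\big).$$
On a small ball $|(x,t)|<\rho$, all these maps are regular, $\Phi$ takes values in $U$, and
$$z_i\circ\Phi=e_iu_i^2+b_i\mu\quad\text{with } e_i,b_i>0\qquad(i\le k).$$
In this ball let $W_0=\{\mu=0,\ \prod_{i\le k,\,i\notin I}u_i=0\}$. Then $\Phi$ maps $\{\mu>0\}$ into $Q$, maps $\{\mu=0\}\setminus W_0$ into $Q'$, and maps $W_0$ into $D\cap\overline Q$.

If $p\in Q'\cap Q_r$, then $(s_0(p),0)$ lies in $\{\mu=0\}\setminus W_0$ and maps to $p$. If $I=\emptyset$, then $\Phi(s_0(p),0)=p$ for all $p\in Q_r$.

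*Globalising.* Choose $c\in\mathbb R^d$ with $|c|<\rho/2$ and $u_1(c)\cdots u_k(c)\ne0$. The map
$$\beta(\xi)=c+\frac{\rho\,\xi}{1+|\xi|^2}$$
is regular on $\Sigma$ and takes values in the ball of radius $\rho$. It sends $\infty$ to $c$, and $\beta^{-1}\{t=0\}=\mathbb R^d\cup\{\infty\}$. It maps the open unit ball diffeomorphically onto a neighbourhood of $0$. After decreasing $r$, take $B=\Phi\circ\beta$, $W=\beta^{-1}(W_0)$ and $s=\beta^{-1}\circ s_0$. ∎

**Lemma 7.** *Given $p_1,\dots,p_l\in\Omega$, there is a continuous path $\gamma:[0,1]\to T$ with endpoints in $\Omega$ such that:*

* *$\gamma$ takes the constant values $p_1,\dots,p_l$ on pairwise disjoint open intervals;*
* *$\gamma^{-1}(D)$ is finite;*
* *near each $\tau\in\gamma^{-1}(D)$ we have $\gamma(t)=\omega_\tau(t-\tau)$, where $\omega_\tau:[-1,1]\to T$ is a rational arc in a standard neighbourhood that meets $D$ only at time $0$.*

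*Proof.* Concatenate analytic paths from Lemma 1, pausing at each $p_j$. The result meets $D$ finitely often. Near such a time, write it as $\chi\circ\alpha$ and replace $\alpha$ by a Taylor polynomial of high order. The leading terms of the nonzero series $z_i\circ\chi\circ\alpha$ $(i\le k)$ do not change. So the new arc passes through the same point of $T\cap D$, and it lies in the same orthants of $\Omega$ just before and just after. Orthants are path connected, so a short piece of this arc can be spliced into the path. Finally, reparameterise so that these pieces are traversed slowly near $D$. ∎

## 4. Proof of Theorem A

**Proposition 8.** *There are a regular map $F:\Sigma\to\overline\Omega$, an algebraic set $W\subset\mathbb R^d$, a closed ball $K\subset\mathbb R^d$ and $\varepsilon>0$ such that:*

1. *$F(\Sigma\setminus W)=F(\mathbb R^d\setminus W)=T$;*
2. *every $\varepsilon$-perturbation of $F|_K$ has image $\overline\Omega$.*

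*Proof.* At each $y\in\overline\Omega$, take bricks for all pairs $(Q,Q')$ with $Q\subset\Omega$ and $Q'\subset T\cap\overline Q$, using a common $r=r(y)$. Finitely many of the cubes $\{|z_i|<r(y)/2\}$ cover $\overline\Omega$. Let $B_1,\dots,B_l$ be their bricks, with sets $W_j$ and, where applicable, sections $s_j$.

Apply Lemma 7 to the points $p_j=B_j(\infty)$. Put $\ell(\xi)=1/(1+|\xi|^2)$. The map $\gamma\circ\ell:\Sigma\to T$ is constantly $p_j$ on a closed ball $E_j\subset\mathbb R^{d+1}$ centred at a point $a_j\in\mathbb R^d$. We take these balls to be disjoint. Let $E_j'$ be the concentric open ball of half the radius.

Replace $B_j(\xi)$ by $B_j((\xi-a_j)/\kappa)$, which is still regular on $\Sigma$, and move $W_j$ and $s_j$ accordingly. For small $\kappa>0$, the ball $E_j'$ contains $B_j^{-1}(D)$ and the image of $s_j$. Also, $B_j$ maps $\Sigma\setminus E_j'$ into a coordinate ball about $p_j$ inside $\Omega$.

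Define $G=B_j$ on $E_j'$ and $G=\gamma\circ\ell$ outside the balls $E_j$. On $E_j\setminus E_j'$, interpolate linearly in the coordinate ball. With $W=\bigcup W_j$, we have
$$G(\Sigma)\subset\overline\Omega,\qquad G(\Sigma\setminus W)\subset T,\qquad G(W)\subset D. \tag{$*$}$$

The set $G^{-1}(D)$ is the disjoint union of the sets $B_j^{-1}(D)$ and the connected spheres $\{\ell=\tau\}$ for $\tau\in\gamma^{-1}(D)$. Near such a sphere, $G$ equals $\omega_\tau(\ell-\tau)$, which is regular on $\Sigma$. So Lemma 4 gives a regular $\varepsilon$-perturbation $F$ of $G$, for any prescribed $\varepsilon$. The map $F$ also satisfies $(*)$.

Let $K$ contain the images of all the $s_j$. If $F'$ is an $\varepsilon$-perturbation of $F|_K$, its image lies in $\overline\Omega$. Moreover, $F'\circ s_j$ is a $3\varepsilon$-perturbation of the inclusion of the corresponding $Q_r$. If $\varepsilon$ was chosen small enough, Lemma 2 shows that $F'(K)$ contains all the sets $Q_{r/2}$. These cover $\overline\Omega$, which proves (2).

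In particular $F(K)\supset\Omega$. As $F(W)\subset D$, we get $F(\mathbb R^d\setminus W)\supset\Omega$. Finally, $F=G$ on $G^{-1}(D)$, so Lemma 6(3) gives $F(\mathbb R^d\setminus W)\supset T\cap D$. This proves (1). ∎

*Proof of Theorem A.* The implications (3)⇒(1)⇒(2) are clear. Assume (2), and write $W=\{w=0\}$ for a polynomial $w$. The map
$$(x,s)\mapsto(x,\,1-s\,w(x))$$
from $\mathbb R^{d+1}$ to itself misses $W$, and its image contains $\mathbb R^d\setminus W$. By Proposition 8 and Lemma 1, the map $\pi F(x,1-s\,w(x))$ is regular with image $S$.

If $S$ is compact, then $T=\overline\Omega$, so already $\pi F(\mathbb R^d)=S$.

For optimality we use the ruled-boundary obstruction of Jelonek and Fernando–Gamboa (see [FG]). Let $S=\{\sum x_i^{2d}<1\}\subset\mathbb R^d$, and suppose $S=f(\mathbb R^d)$ with $f$ regular. For $d=1$ this is impossible, because a bounded regular function on $\mathbb R$ attains its supremum or its infimum.

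For $d\ge2$, resolve $f:\mathbb P^d\dashrightarrow\mathbb P^d$ by blow-ups with smooth centres. Every point of $\partial S$ is the image of a point lying over the hyperplane at infinity. The components over that hyperplane are ruled, of dimension $d-1$. One of them must dominate the Zariski closure of $\partial S$, which is therefore uniruled. But a smooth hypersurface of degree $2d\ge d+1$ in $\mathbb P^d$ is not uniruled. ∎

**Corollary 9.** *The image of a continuous rational map $f:\mathbb R^m\to\mathbb R^n$ is a regular image of $\mathbb R^{m+1}$.*

*Proof.* By continuity, the graph of $f$ has rational Zariski closure of dimension $m$. Any two points of $\mathbb R^m$ lie on a polynomial curve not contained in the polar set of $f$. Along this curve $f$ is a continuous rational function of one variable, hence analytic. Apply Theorem A to the graph and project. ∎

Thus continuous rational images and regular images form the same class, as predicted in [FFQU]. That paper proves this for $m=2$ without the extra variable, and asks whether $m$ variables always suffice.

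## 5. Proof of Theorem B

To remove denominators we need one more reparameterisation. It uses the shears of Gromov and Winkelmann, and Gromov's spray argument [Gr].

**Lemma 10.** *Let $V\subset\mathbb C^n$ be an algebraic set of codimension at least two, defined over $\mathbb R$ and without real points. Let $\mathbb B\subset\mathbb R^n$ be a closed ball centred at $0$. Then the identity of $\mathbb B$ is a $C^1$-limit of real polynomial maps $\theta$ with $\theta(\mathbb C^n)\cap V=\emptyset$.*

*Proof.* Fix $x\in\mathbb B$. For generic real $v$, the complex projective line through $x$ in direction $v$ misses the projective closure of $V$. Projecting along $v$, we find a real polynomial $p$, constant in direction $v$, with $p|_V=0$ and $p(x)\ne0$. For every $t\in\mathbb C$, the shear $z\mapsto z+t\,p(z)v$ is an automorphism of $\mathbb C^n$ fixing $V$ pointwise.

By compactness, finitely many such fields $p_1v_1,\dots,p_lv_l$ span $\mathbb R^n$ at every point of $\mathbb B$. Composing their shears gives a real polynomial map $\Psi(z,t_1,\dots,t_l)$ that sends $(\mathbb C^n\setminus V)\times\mathbb C^l$ into $\mathbb C^n\setminus V$. For $x\in\mathbb B$ we have $\Psi(x,0)=x$, and $J(x)=\partial_t\Psi(x,0)$ is surjective. Apply the inverse function theorem with parameters to $w\mapsto\Psi(x,J(x)^{\mathsf T}w)$. It gives $\kappa>0$ and a smooth map $\xi$ with
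$$\Psi(x,\xi(x,y))=y\qquad(x\in\mathbb B,\ |y-x|\le\kappa).$$

Suppose that $\theta$ avoids $V$ and approximates $x\mapsto ax$. Let $0\le a<a'\le1$ with $(a'-a)\operatorname{radius}(\mathbb B)\le\kappa$. Take a polynomial $C^1$-approximation $\xi'$ of $x\mapsto\xi(ax,a'x)$. Then $\Psi(\theta(x),\xi'(x))$ avoids $V$ and approximates $x\mapsto a'x$. Starting with $\theta=0$, we reach $a=1$ in finitely many steps. ∎

*Proof of Theorem B.* Necessity is clear. For sufficiency use Proposition 8 with $d=n$ and $\pi=\sigma$, and restrict $F$ to $\mathbb R^n$. Since $S$ is compact, $\sigma(\overline\Omega)=S$. Use the lift $\lambda=(1,\sigma)$ and put $\eta=H\circ\lambda$.

Write $f=\sigma F=a/q$, where $q$ has no real zeros. The nonzero function $\eta\circ F=H(1,f)$ factors as $g\,u$. Here $g$ is a polynomial coprime to $q$, and $u$ is a product of integer powers of factors of $q$. In particular $u$ has no real zeros or poles.

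Apply Lemma 10 to $V=\{g=q=0\}$ and a ball $\mathbb B$ containing $K$ in its interior. Take $\theta$ so close to the identity that it has a continuous right inverse $\theta^{-1}:K\to\mathbb B$. The polynomials $q\circ\theta$ and $g\circ\theta$ have no common complex zero. By the Nullstellensatz there are real polynomials $b,c$ with
$$b\,(q\circ\theta)+c\,(g\circ\theta)^2=1 .$$
Let $P$ be a polynomial map uniformly close to $c\,(f\circ\theta)$ on $\mathbb B$. Define the polynomial map
$$p=b\,(a\circ\theta)+(g\circ\theta)^2P .$$
Then
$$p=f\circ\theta+(\eta\circ F\circ\theta)^2e,\qquad e=\frac{P-c\,(f\circ\theta)}{(u\circ\theta)^2},$$
and $e$ is as small as we like on $\mathbb B$.

By Lemma 3, $F'=\Theta(F\circ\theta,(0,e))$ is an $\varepsilon$-perturbation of $F\circ\theta$ on $\mathbb B$, and $\sigma F'=p$. Hence $F'(\mathbb B)\subset\overline\Omega$. Also, $F'\circ\theta^{-1}$ is an $\varepsilon$-perturbation of $F|_K$, so $F'(\mathbb B)=\overline\Omega$. Therefore $p(\mathbb B)=S$. ∎

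## 6. Proof of Theorem C

The conditions are necessary. In (a) this is because a bounded polynomial is constant, in (b) it is clear, and in (c) it follows from [FU1, Theorem 1.1]. We prove sufficiency.

### Parts (a) and (b)

In (a), pass to the affine hull, so that $S$ has nonempty interior. The case of a point is trivial. In both parts, Theorem A gives a regular map $f=a/q$ from $\mathbb R^m$ onto $S$. After multiplying $a$ and $q$ by a polynomial, we may assume $q\ge1$.

Put $u=(1-s\,q(x))^2$. Then $(1-u)f=s(2-sq)\,a$ is polynomial. So for every polynomial map $c(x,s)$, the map
$$P=(1-u)f+u\,c$$
is polynomial. Its image contains $S$, since $P(x,1/q(x))=f(x)$. It remains to choose $c$ so that $P$ takes values in $S$.

In (b), take $c=a$. Then $P=(1+u(q-1))f\in S$.

In (a), no nonzero linear form is bounded on $O=\operatorname{Int}S$. We claim that any nonempty open convex semialgebraic set $O$ with this property contains, in suitable linear coordinates, a set
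$$E=\{y:\ y_i\ge\rho_i(y_1,\dots,y_{i-1})\text{ for all }i\},$$
where the $\rho_i$ are polynomials.

Indeed, since $O$ is open, convex and unbounded, $O+\mathbb R_{\ge0}v\subset O$ for some $v\ne0$. Take $v$ as the last basis vector. By induction on $n$, the projection of $O$ along $v$ contains a closed set $E'$ of the stated form. The function $\max(0,\inf\{t:(y',t)\in O\})$ is semialgebraic, finite and convex on that open projection, hence continuous. So on $E'$ it is less than a polynomial $\rho_n$. This proves the claim.

Now choose polynomials $c_1,\dots,c_n$ successively so that
$$c_i\ge\max\{0,\ \rho_i(c_1,\dots,c_{i-1}),\ \rho_i(P_1,\dots,P_{i-1})-(1-u)f_i\}.$$
Where $u\le1$, the point $P$ is a convex combination of $f\in S$ and $c\in E$. Where $u\ge1$, we have $P_i\ge(1-u)f_i+c_i$, so $P\in E$. In both cases $P\in S$. ∎

### Part (c)

We apply Theorem A to spaces of polynomial curves, and then combine the resulting families at widely separated times.

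Put $S^\circ=(\operatorname{Int}N)\cap\mathbb R^n$. It is connected, because $S$ is connected and $N$ is a manifold with boundary. By transversality there is a unit vector $c$ with $[0:c]\in\operatorname{Int}N$. Choose a narrow open circular cone $C$ about $c$ and a large $R_0$, so that $[0:y]\in\operatorname{Int}N$ for $y\in C$, and so that $\Lambda=R_0c+C$ satisfies $\pm\Lambda\subset S^\circ$. The set $\Lambda$ is convex, $\Lambda+C\subset\Lambda$, and $t\Lambda\subset\Lambda$ for $t\ge1$.

Call a nonconstant polynomial curve $\gamma$ *good* if:

* $\gamma(0)\in S$ and $\gamma((0,\infty))\subset S^\circ$;
* $\gamma'(0)$ points strictly into $N$ whenever $\gamma(0)\in\partial N$;
* its leading coefficient lies in $C$ or in $-C$. This defines the *sign* of $\gamma$.

We use the following approximation. Let $\alpha:[0,1]\to\mathbb R^n$ be a $C^1$ path ending in $\Lambda$. Extend it over $[1,2]$ inside $\Lambda$, approximate it by a polynomial curve with the same initial point, and add $(2t/3)^ec$ with $e$ large. The result is $C^1$-close to $\alpha$ on $[0,1]$, maps $[1,\infty)$ into $\Lambda$, and has leading coefficient in $C$. The same works for $-\Lambda$.

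Apply this construction on $[-2,2]$, with $e$ odd, to a path in $S^\circ$ from $-\Lambda$ to $\Lambda$. We obtain a polynomial curve $\Gamma_0:\mathbb R\to S^\circ$ of arbitrarily large odd degree, with leading coefficient in $C$.

**Step 1: there is $b$ such that every point of $S$ starts a good curve of degree at most $b$.** By compactness of $N$, it suffices to show this near each point of $N$.

Given $y_0\in N\cap\mathbb R^n$, take a path from $y_0$ through $S^\circ$ to $\Lambda$, starting strictly inward if $y_0\in\partial N$. Approximate it as above by a curve $\gamma$. Then $\gamma+y-y_0$ is good for all $y\in S$ near $y_0$.

At infinity, consider $L=\{v:\ |v|=1,\ [0:v]\in N\}$. It is a manifold with boundary that doubly covers the connected set $N\cap H_\infty$. So each component of $L$ contains $c$ or $-c$. Given $v\in L$, take a path from $v$ through the open cone over $\operatorname{Int}L$ to $\pm\Lambda$, starting strictly inward if $v\in\partial L$. Approximate it by a curve $\zeta$.

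For $y\in S$ with $|y|$ large and $y/|y|$ near $v$, the curve $y+|y|(\zeta(t)-v)$ is good. Indeed, in $\mathbb{RP}^n$ it is
$$[\,1/|y|\ :\ \zeta(t)+y/|y|-v\,].$$
It starts in $N$ and is $C^1$-close to $[0:\zeta(t)]$ on $[0,1]$. By transversality, the latter curve enters $\operatorname{Int}N$ strictly. For $t\ge1$ our curve lies in $\pm\Lambda$.

**Step 2: regular families.** The good curves of exact degree $j$ form a semialgebraic set that is relatively open in $S\times\mathbb R^{nj}$. Since $N$ is a manifold with boundary, each connected component of this set has connected, dense interior. A semialgebraic set with connected, dense interior is connected by analytic paths [F2, Main Theorem 1.4]. By Theorem A, each component is a regular image.

So there are finitely many families $\gamma_i(x,\cdot)$ of good curves, with $x\in\mathbb R^m$ and coefficients regular in $x$, whose initial points cover $S$. Each family has constant sign and constant degree at most $b$. Index the families by a set $I$ of nonzero integers, so that the sign of $i$ is the sign of the family.

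**Step 3: combination.** Put $\Gamma_i(\tau)=\gamma_i(x,\tau^2)$ for $i\in I$. Take $\Gamma_0$ of odd degree $e>2b$, and fix an even integer $k>e$. For $i\in J=I\cup\{0\}$ put
$$w_i(t)=\big(1+a_i(t-i)+(1+a_i^2)(t-i)^2\big)\prod_{j\in J\setminus\{i\}}\Big(\frac{t-j}{i-j}\Big)^k,$$
with $a_i$ chosen so that $w_i'(i)=0$. The quadratic factor is positive. For $R\ge1$ define
$$\Gamma(\tau)=\sum_{i\in J}w_i(\tau/R)\,\Gamma_i(\tau-iR).$$
Then $\Gamma(iR)=\Gamma_i(0)$ for all $i\in J$.

We claim that $\Gamma(\mathbb R)\subset S$ for all large $R$, uniformly for $x$ in a compact set. All constants below are uniform in such $x$ and in $R$. By symmetry it suffices to treat $\tau\ge0$.

For $i<0$ we have
$$w_i(\tau/R)\le\mathrm{const}\cdot w_0(\tau/R)\Big(\frac{\tau}{\tau+R}\Big)^k,\qquad |\Gamma_i(\tau-iR)|\le\mathrm{const}\cdot(\tau+R)^{2b}.$$
So the terms with $i\le0$ sum to $w_0(\tau/R)\big(\Gamma_0(\tau)+O(\tau^{2b})\big)$.

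Let $\mu>0$ be the minimum of $\sum_{i\ge0}w_i$ on $[0,\infty)$. The leading coefficients of the $\Gamma_i$ with $i\ge0$ lie in $C$. Hence there is $t_0$ such that $\mu^{-1}\Lambda$ contains $\Gamma_0(\tau)+O(\tau^{2b})$ for $\tau\ge t_0$, and contains $\Gamma_i(s)$ for $i>0$ and $|s|\ge t_0$.

If $|\tau-iR|\ge t_0$ for all $i\ge0$, then $\Gamma(\tau)$ is a nonnegative combination of points of $\mu^{-1}\Lambda$ with total weight at least $\mu$. So $\Gamma(\tau)\in\Lambda$.

Otherwise $\tau=iR+s$ with $|s|\le t_0$. Using $w_i(i)=1$, $w_i'(i)=0$ and $k>e$, we get
$$\Gamma(\tau)-\Gamma_i(s)=O(s^2/R^2)+O(s^kR^{e-k})=O(s^2/R).$$
By goodness and compactness, the distance from $\Gamma_i(s)$ to $\mathbb R^n\setminus S^\circ$ is at least a positive constant times $s^2$. This also holds for $i=0$. So for large $R$ we have $\Gamma(\tau)\in S^\circ$ if $s\ne0$, and $\Gamma(\tau)=\Gamma_i(0)\in S$ if $s=0$. This proves the claim.

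The threshold for $R$ is a semialgebraic function of $x$ that is bounded on compact sets. We may therefore take $R$ to be a polynomial in $x$. Then
$$\Gamma(x,\tau)=\Gamma_0(0)+\sum_{j\ge1}c_j(x)\tau^j$$
has image exactly $S$, and the $c_j$ are regular. Let $q$ be a common denominator of the $c_j$ without real zeros. The map $\Gamma(x,q(x)s)$ is polynomial in $(x,s)$ and has image $S$. ∎

### The number of variables

The last assertion of Theorem C follows from a general bound.

**Proposition 11.** *Every polynomial image of dimension $d$ is a polynomial image of $\mathbb R^{d+2}$.*

*Proof.* Let $S=f(\mathbb R^m)$, and let $V$ be the Zariski closure of the image of a semialgebraic section of $f$. Then $\dim V=d$. It suffices to find a polynomial map $\mathbb R^{d+2}\to\mathbb R^m$ whose image contains $V(\mathbb R)$.

We partition $V$ into locally closed $\mathbb R$-subvarieties $V_j$ and embed them as pairwise disjoint closed subvarieties of $\mathbb A^{d+1}\times\mathbb A^1$. Suppose the pieces already embedded lie over a hypersurface $\{g=0\}\subset\mathbb A^{d+1}$. Take an irreducible component of the remaining closed set. By the primitive element theorem it is birational to a proper subvariety $V'\subset\mathbb A^{d+1}$. After a translation, $V'\not\subset\{g=0\}$.

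So some dense open subset $V_j$ of this component, missing the other components, is isomorphic to $V'\cap\{q\ne0\}$ for a multiple $q$ of $g$. Embed it as $\{(x,s):x\in V',\ s\,q(x)=1\}$. This set is closed and disjoint from the earlier pieces. The process ends by Noetherian induction.

The inverse isomorphisms form a morphism from a closed subvariety of $\mathbb A^{d+2}$ to $\mathbb A^m$. It extends to the required polynomial map. ∎
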